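\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\T{{\mathcal T}}
\newcommand\OO{{\mathcal O}}

\title{Unfolding Polycube Trees with At Most One Cut per Face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every polycube tree unfolds with a $1\times 2$ refinement, improving the $4\times4$ refinement of Damian and Flatland. At least two thirds of the faces stay whole, and the others are cut in half. We remove refinement altogether for a class of trees that strictly contains the well-separated ones. Our main construction also shows that every orthogonal polyhedron, of any genus, unfolds with a finite refinement.
\end{abstract}

\section{Introduction}
To \emph{unfold} a polyhedron is to cut its surface so that it lies flat in one piece, the \emph{net}, with no two parts overlapping. As usual, the two sides of a cut may touch. The surface of an orthogonal polyhedron is divided into rectangular \emph{grid faces} by the axis-perpendicular planes through its vertices. For a polycube we take the unit squares as grid faces. An unfolding has \emph{$a\times b$ refinement} if its cuts follow a subdivision of each grid face into $a\times b$ rectangles. A $1\times1$ unfolding of a polycube is an \emph{edge unfolding}.

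Orthogonal polyhedra of genus $0$ were first unfolded with exponential refinement~\cite{eps}, and later with quadratic~\cite{delta} and linear~\cite{CY} refinement. The linear bound holds up to genus $2$~\cite{genus2}. To our knowledge, for higher genus only special classes have been unfolded, with any refinement; see for instance~\cite{HCY}.

A \emph{polycube tree} $\OO$ is a union of unit cubes (\emph{boxes}) of the integer lattice, whose surface is a $2$-manifold and whose face-adjacency graph $\T$ is a tree. A box of degree one is a \emph{leaf}, a box with exactly two neighbors, on opposite sides, is a \emph{connector}, and any other box is a \emph{junction}. Edge unfoldings are known when $\T$ is a path~\cite{Biedl,DK} and when $\OO$ is \emph{well-separated}, that is, has no adjacent junctions~\cite{wellsep}. For all polycube trees, Damian and Flatland~\cite{DF} achieved a $4\times4$ refinement and asked whether any refinement is needed. We know of no later improvement; see the account in~\cite{DM}.

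We prove three results.
\begin{itemize}
\item Every polycube tree has a $1\times2$ unfolding whose net is a simple polygon (Theorem~\ref{thm:main}). Only faces perpendicular to one axis are cut, each along one midline. Which midline is used depends on the face.
\item Every \emph{loosely separated} polycube tree has an edge unfolding (Theorem~\ref{thm:edge}). The hypothesis concerns only boxes of degree $3$ and $4$, and it holds for all paths and all well-separated trees.
\item Every orthogonal polyhedron has an unfolding, whatever its genus (Theorem~\ref{thm:genus}). Here the refinement is exponential.
\end{itemize}
The only refinement smaller than $1\times2$ is $1\times1$. We do not settle whether $1\times1$ suffices for every polycube tree.

Staircase-shaped nets appear in~\cite{eps,DF}. Our staircase comes from a single turning rule, which on a one-layer polycube traces a mirror curve in the sense of Gerdes~\cite{Gerdes}. For the edge unfoldings we use monotone layouts, as in~\cite{Biedl,DK}, and merge cycles along the tree, an approach proposed in the conclusion of~\cite{DK}. The step to arbitrary genus borrows the Dehn twists along two families of curves from Penner's construction~\cite{Penner}. All proofs are self-contained.

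\section{Terminology}
Following~\cite{DF}, the faces of a box $A$ with outward normals $+x$, $-x$, $+y$, $-y$, $+z$, $-z$ are $R_A$, $L_A$, $T_A$, $B_A$, $F_A$, $K_A$. The axes are right-handed. A face of a box is \emph{closed} if it is shared with another box, and \emph{open} otherwise. A polycube tree with $n$ boxes has $4n+2$ open faces.

Sections~\ref{sec:paths} and~\ref{sec:net} apply to any orthogonal polyhedron whose surface is a connected $2$-manifold, divided edge to edge into axis-parallel rectangles called \emph{cells}. A \emph{$y$-cell} is a cell perpendicular to the $y$-axis, and similarly for $x$ and $z$. Left and right turns are always viewed from outside the polyhedron.

An \emph{$x$-band} is a cycle of cells in which consecutive cells share an edge parallel to the $x$-axis. We define \emph{$z$-bands} likewise. Every cell has either two or no edges parallel to a given axis, so each band is an annulus and distinct bands of the same kind share no cell. A $y$-cell lies in one band of each kind. An $x$-cell lies only in a $z$-band, and a $z$-cell only in an $x$-band.

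\section{Unfolding Paths}
\label{sec:paths}
We travel along bands and change band at every opportunity.

\begin{definition}[Turning rule]
Cross an $x$-cell or a $z$-cell straight, along its band. On entering a $y$-cell along a $z$-band, turn left onto the $x$-band. On entering a $y$-cell along an $x$-band, turn right onto the $z$-band.
\end{definition}

A left turn traversed backward is a right turn, so the rule does not depend on the direction of travel. Call one crossing of a cell a \emph{passage}. An $x$-cell or $z$-cell has one passage. A $y$-cell has two, which turn around diagonally opposite corners, their \emph{pivots}. Two $y$-cells with the same outward normal have their pivots in the same positions.

Every edge parallel to $x$ or $z$ is the end of one passage on each side. Hence the passages link up into closed paths, which we call \emph{strands}.

\section{Net Connections}
\label{sec:net}
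We give each passage a \emph{piece} of its cell. The piece of a straight passage is the whole cell. A $y$-cell is divided into two pieces, each a rectangle or an L-shape containing the pivot of its passage. The pieces \emph{connect} if, whenever two passages are consecutive, their pieces share a segment of positive length on the edge between them.

\begin{lemma}
\label{lem:stair}
If there is only one strand and the pieces connect, then the pieces form a net, and this net is a simple polygon.
\end{lemma}
\begin{proof}
Cut the strand at one edge and number its passages $1,\dots,m$. Take a separate copy $C_i$ of the whole cell of passage $i$. Lay the copies in the plane, outer side up, gluing each to the next along the edge that the strand crosses.

Left and right turns alternate along the strand. We may therefore orient the plane so that every step along a $z$-band goes east and every step along an $x$-band goes north. So $C_{i+1}$ is attached to the entire east or north side of $C_i$. If two of the steps from $C_i$ to $C_j$ have the same direction, these two rectangles are disjoint. Thus $C_j$ meets earlier copies only in the side it shares with $C_{j-1}$. It meets $C_{j-2}$ only if passage $j-1$ turns, and then only at the pivot of that passage.

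Now replace each $C_i$ by its piece $P_i\subseteq C_i$. Every part of the surface appears exactly once. By hypothesis $P_j\cap P_{j-1}$ is a segment of positive length. A common point of $P_j$ and $P_{j-2}$ is the pivot of passage $j-1$, so it lies in $P_{j-1}$ and hence on that segment. Each new piece therefore meets the union of the earlier ones in exactly one boundary segment. By induction the union is a simple polygon.
\end{proof}

Every piece below contains at least half of each edge at which its passage ends. The pieces therefore connect provided that, at each crossed edge, one of the two pieces contains the whole edge. This is automatic unless both cells are $y$-cells. In that case the two cells are coplanar and have the same outward normal.

\begin{lemma}
\label{lem:half}
On a polycube tree, cutting each $y$-cell along a suitable midline gives pieces that connect.
\end{lemma}
\begin{proof}
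Join two $y$-cells if they share an edge. They are then the top faces, or the bottom faces, of adjacent boxes. So the resulting graph consists of two subgraphs of $\T$, and it is a forest. Root each component.

In a non-root cell let $e$ be the edge shared with its parent, and in a root let $e$ be any edge. Cut the cell along the midline parallel to $e$. One passage ends on $e$ and the other on the opposite edge. Give each passage the half that contains this edge. That half also contains the pivot and half of the passage's other edge.

Of any two adjacent $y$-cells, one is the child of the other, and the relevant piece of the child contains their entire common edge.
\end{proof}

\begin{lemma}
\label{lem:quarter}
On any orthogonal polyhedron, a $2\times2$ subdivision of each $y$-cell gives pieces that connect.
\end{lemma}
\begin{proof}
In each $y$-cell, give the passage whose pivot has smaller $x$-coordinate the quarter at that pivot. Give the other passage the remaining L-shape, which contains both of its edges entirely. Adjacent $y$-cells have their L-shapes in the same position, and an L-shape contains exactly one side from each pair of opposite sides. So one of the two cells has the common edge in its L-shape.
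\end{proof}

\section{Main Result}
It remains to count strands. The local cases needed for this are proved in Section~\ref{sec:alg}.

\begin{theorem}
\label{thm:one}
The unit squares of a polycube tree carry exactly one strand.
\end{theorem}
\begin{proof}
Order the boxes so that each box after the first is adjacent to exactly one earlier box. The surface of $\OO$ is obtained from that of the first box by repeatedly replacing one square $f$ with the five other faces of a new box. We use induction on the number of boxes.

On a single box the rule gives the closed path
\[
T,\ K,\ B,\ R,\ T,\ F,\ B,\ L,
\]
which contains all eight passages. For the inductive step there are two cases.
\begin{enumerate}
\item $f$ is a $y$-cell. This is Lemma~\ref{lem:top}.
\item $f$ is an $x$-cell or a $z$-cell. This is Lemma~\ref{lem:side}.
\end{enumerate}
In both cases each passage through $f$ is replaced by a path with the same two end edges, and these paths contain all passages of the five new faces. All other passages are unchanged, so there is still exactly one strand.
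\end{proof}

\begin{theorem}[Main result]
\label{thm:main}
Every polycube tree with $n$ boxes unfolds into a simple polygon using a $1\times2$ refinement. At most $(4n+2)/3$ of its $4n+2$ faces are cut, each into two equal rectangles.
\end{theorem}
\begin{proof}
Rotate $\OO$ so that at most one third of its faces are perpendicular to $y$. Theorem~\ref{thm:one} and Lemma~\ref{lem:half} supply the two hypotheses of Lemma~\ref{lem:stair}, and only $y$-cells are cut.
\end{proof}

\section{Unfolding Algorithm}
\label{sec:alg}
The algorithm stores the strand as a cyclic list and performs one of the substitutions below for each box. It then halves the $y$-cells as in Lemma~\ref{lem:half} and lays out the list. This takes $O(n)$ time, given $\T$.

\subsection{Attaching a Box Above or Below}
\begin{lemma}
\label{lem:top}
Suppose a box $A$ is attached to a $y$-cell $f$. Then the passages of its five new faces form two paths, with the same end edges as the two passages of $f$.
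\end{lemma}
\begin{proof}
Let $f'$ be the face of $A$ opposite $f$. Each of the four side faces of $A$ has one passage, which joins an edge of $f$ to the corresponding edge of $f'$. The cell $f'$ has the same outward normal as $f$ had, so its passages pair its edges in the same way.
\end{proof}

\subsection{Attaching a Box at the Side}
\begin{lemma}
\label{lem:side}
Suppose a box $A$ is attached to an $x$-cell or $z$-cell $f$. Then the passages of its five new faces form one path, from the top edge of $f$ to the bottom edge of $f$.
\end{lemma}
\begin{proof}
A half-turn about the $y$-axis preserves the rule, so we may assume that $f$ has normal $+x$ or $+z$.

Suppose the normal is $+x$. From the top edge of $f$ we enter $T_A$ heading $+x$, turn left, and descend $K_A$. We enter $B_A$ heading $+z$, turn right, and climb $R_A$. We enter $T_A$ heading $-x$, turn left, and descend $F_A$. Finally we enter $B_A$ heading $-z$ and turn right, reaching the bottom edge of $f$. The path is
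\[
T_A,\ K_A,\ B_A,\ R_A,\ T_A,\ F_A,\ B_A .
\]
If the normal is $+z$, the turns are right, left, right, left, and the path is
\[
T_A,\ L_A,\ B_A,\ F_A,\ T_A,\ R_A,\ B_A .
\]
Each path contains all seven new passages.
\end{proof}

\section{Unfolding Without Refinement}
\label{sec:edge}
A neighbor of a box $A$ is \emph{lateral} if the face of $A$ opposite to it is open.

\begin{definition}
A polycube tree is \emph{loosely separated} if
\begin{itemize}
\item every box of degree $3$ has a lateral neighbor that is not a junction, and
\item every box of degree $4$ either has two lateral neighbors that are not junctions, or has no junction neighbor.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:edge}
Every loosely separated polycube tree has an edge unfolding.
\end{theorem}

A single cube has an edge unfolding, so assume $n\ge2$. In this section we name a face of a box by its outward direction. We write $\bar p$ for the direction opposite $p$, and $pq$ for the edge between faces $p$ and $q$. The letters $a,b,c$ denote three mutually perpendicular directions.

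The neighbor of $A$ across face $p$ \emph{claims} a direction $g\perp p$ if it has a neighbor in direction $g$. It is a junction exactly when it claims some direction.

\begin{lemma}
\label{lem:claim}
If a neighbor of $A$ claims $g$, then face $g$ of $A$ is open. Neighbors across two perpendicular faces of $A$ cannot both claim $g$.
\end{lemma}
\begin{proof}
If the neighbor $A+p$ claims $g$ and $A+g$ is present, these boxes form a $4$-cycle with $A$ and $A+p+g$. Now suppose that $A+p+g$ and $A+q+g$ are both present, with $p\perp q$. They share an edge. The other two positions around that edge are $A+g$ and $A+p+q+g$, and a box in either would close a cycle in $\T$. Both positions are therefore empty, which contradicts the manifold condition.
\end{proof}

\subsection{Columns and Invariants}
The \emph{belt} around $u$ consists of the four faces of a box other than $u$ and $\bar u$. A \emph{column} $[X]_u$ is a set $X$ of one to three consecutive open faces of that belt. It unrolls to a rectangle of width one. The edges $g\bar u$ with $g\in X$ form its \emph{entry side}, and the edges $gu$ form the opposite \emph{exit side}.

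A column $[Y]_v$ \emph{follows} $[X]_u$ if $u\in Y$ and $\bar v\in X$. The edge $\bar v u$ then lies on the exit side of the first and on the entry side of the second.

On each closed face we will choose two edges, its \emph{ports}, used by both boxes that share the face. Inside a box, ports are joined by two kinds of \emph{links}.
\begin{itemize}
\item A \emph{route} from port $pg$ of face $p$ to port $qh$ of face $q$ is a sequence of columns, each following the previous one. It starts with some $[X]_{\bar p}$ with $g\in X$ and ends with some $[Y]_q$ with $h\in Y$. A route can be reversed by exchanging all entry and exit sides.
\item A \emph{direct link} joins two perpendicular closed faces $p,q$ for which $pq$ is a port of both. It contains no face.
\end{itemize}
We require two invariants of every box.
\begin{itemize}
\item[(I1)] Each open face lies in exactly one column of its routes.
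\item[(I2)] Each port of each closed face is the end of exactly one link, and the closed faces and links form a single cycle.
\end{itemize}

\begin{lemma}
\label{lem:columns}
If all boxes satisfy \textup{(I1)} and \textup{(I2)}, then $\OO$ has an edge unfolding.
\end{lemma}
\begin{proof}
For each edge of $\T$, delete the shared face from the two cycles that contain it, and join the loose ends at each of its ports. This merges two cycles into one. Since $\T$ is a tree, we end with one cycle containing every column once.

Consider a route that ends at a port $e$. In the next box, the cycle continues with a route or with a direct link at $e$. In the latter case it reaches a third box around $e$. There it continues with a route, because four boxes cannot surround $e$. Either way, the two columns concerned contain the two surface faces incident to $e$.

So all consecutive columns share an edge, on the exit side of one and the entry side of the next. Open the cycle and unroll the first column upright, with its exit side on the right. Gluing along the shared edges puts the $j$th column in the vertical slab between abscissas $j-1$ and $j$. No two columns overlap.
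\end{proof}

\subsection{Choosing the Ports}
The table lists all junctions up to symmetry, each with the cycle we use. An arrow is a route and a dash is a direct link.
\[
\begin{array}{c|l|l|l}
\text{degree}&\text{closed faces}&\text{cycle}&\text{tight faces}\\ \hline
2&a,b&a\to b-a&\text{none}\\
3&a,b,c&a\to b-c-a&c\\
3&a,\bar a,b&a\to\bar a-b-a&b\\
4&a,\bar a,b,c&a\to\bar a-c-b-a&b,c\\
4&a,\bar a,b,\bar b&a\to\bar a-b\to\bar b-a&\text{all}\\
5&a,\bar a,b,\bar b,c&a\to\bar a-\bar b-c-b-a&b,\bar b,c\\
6&\text{all}&a-b-c-\bar a-\bar b-\bar c-a&\text{all}
\end{array}
\]

We can name the directions so that \emph{every neighbor across a tight face is a non-junction}. For degrees $3$ and $4$ this is the hypothesis of the theorem. For degree $6$, Lemma~\ref{lem:claim} allows no claims. For degree $5$ it allows only claims of $\bar c$, made within one opposite pair of neighbors, which we name $a,\bar a$.

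A junction prescribes both ports of each tight face. They are the edges of its direct links, together with $ac$, $\bar ac$, $b\bar c$, $\bar b\bar c$ in the fifth row. Its other closed faces are \emph{loose}. Each loose face has one direct link, and the junction prescribes only the port at that link. We complete the choice as follows.
\begin{enumerate}
\item A face between two junctions is loose for both, and we take the two prescribed edges. Each points to a closed face of its own box. By Lemma~\ref{lem:claim} it points to an open face of the other box, so the two edges are distinct.
\item On a loose face shared with a non-junction, the second port points to an open face of the junction. In the first two rows we take $a\bar b$ on face $a$ and $b\bar a$ on face $b$. In the other rows any such edge will do.
\item On a face between two non-junctions, any two edges will do.
\end{enumerate}

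\subsection{Unfolding Leaves and Connectors}
\begin{lemma}
\label{lem:simple}
A leaf or connector has links satisfying \textup{(I1)} and \textup{(I2)} for every choice of ports.
\end{lemma}
\begin{proof}
Let a leaf have closed face $a$ and ports $ag,ah$. Split the belt around $a$ into two arcs $X\ni g$ and $Y\ni h$ of two faces each. Then $\bar g\in Y$, so
\[
[X]_{\bar a},\quad [\{\bar a\}]_{\bar g},\quad [Y]_a
\]
is a route through all five open faces.

Let a connector have closed faces $a,\bar a$. The ports of each closed face mark two faces of the belt. It suffices to split the belt into arcs $X,Y$ that separate both marked pairs, for then $[X]_{\bar a}$ and $[Y]_{\bar a}$ are the required routes. If the pairs share a face, let $X$ consist of that face. Otherwise the pairs are $\{b,c\},\{\bar b,\bar c\}$ or $\{b,\bar b\},\{c,\bar c\}$, and $X=\{c,\bar b\}$ works in both cases.
\end{proof}

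\subsection{Unfolding Junctions}
\begin{lemma}
\label{lem:junction}
With the ports chosen above, every junction has links satisfying \textup{(I1)} and \textup{(I2)}.
\end{lemma}
\begin{proof}
The direct links are in place, so we only need the routes of the table.

In the first two rows the route must join ports $ag$ and $bh$, where $g$ and $h$ are open. We have $g\neq h$. Otherwise $g=h\in\{c,\bar c\}$, so both ports were prescribed by neighbors claiming $g$, contrary to Lemma~\ref{lem:claim}. Let $X=\{\bar b,g\}$, and let $Y$ contain the remaining open faces. Then $\bar a,h\in Y\subseteq\{\bar a,c,\bar c\}$. Hence $[X]_{\bar a},[Y]_b$ is a route between the two ports, and it covers all open faces.

In the third, fourth and sixth rows, the open faces form one arc $X$ of the belt around $a$. The single column $[X]_{\bar a}$ joins any port $ag$ to any port $\bar ah$ with $g,h$ open.

In the fifth row the two routes are $[\{c\}]_{\bar a}$ and $[\{\bar c\}]_{\bar b}$. In the last row there is no open face and no route.
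\end{proof}

Lemmas~\ref{lem:columns}, \ref{lem:simple} and~\ref{lem:junction} prove Theorem~\ref{thm:edge}.

\section{Unfolding Polyhedra of Arbitrary Genus}
Now let $\OO$ be any orthogonal polyhedron whose surface is a connected $2$-manifold, with its grid faces as cells. There may be many strands. We merge them by dividing bands lengthwise into narrower bands. Such a division keeps the cells edge to edge.

\begin{lemma}
\label{lem:connected}
Join an $x$-band to a $z$-band if they share a cell. The resulting graph is connected.
\end{lemma}
\begin{proof}
Let $U$ be the set of cells in the bands of one component. Call an edge a \emph{border} if exactly one of its two cells is in $U$. The two cells at an edge parallel to $x$ or $z$ lie in a common band, so all borders are parallel to $y$.

The cells around a vertex form a cycle, so every vertex meets an even number of borders. But a highest endpoint of a border would meet exactly one. Hence there are no borders, and $U$ is the whole surface.
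\end{proof}

We will \emph{activate} the bands one at a time. A cell in two active bands obeys the turning rule. A cell in one active band is crossed straight along that band, and the remaining cells have no passage.

\begin{lemma}
\label{lem:twist}
Suppose the active bands carry one strand, which crosses an inactive band $\beta$ exactly $w\ge1$ times. If $\beta$ is divided lengthwise into $w$ bands and these are activated, there is still exactly one strand.
\end{lemma}
\begin{proof}
The $w$ crossings are disjoint straight lanes from one rim of the annulus $\beta$ to the other. A traveler coming from the first rim is turned in the same direction around $\beta$ on every lane. Number the lanes modulo $w$ in that direction.

A path that enters the first new band on lane $i$ turns and runs along this band to lane $i+1$. There it turns the opposite way, toward the second rim. These $w$ paths use all passages of the first new band. The same happens in each of the other new bands, so the path leaves $\beta$ on lane $i+w\equiv i$. Thus each old crossing is replaced by a path with the same ends, and no new closed path appears.
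\end{proof}

\begin{theorem}
\label{thm:genus}
Every orthogonal polyhedron whose surface is a connected $2$-manifold, of any genus, unfolds into a simple polygon. A $2^{N+1}\times2^{N+1}$ refinement suffices, where $N$ is the number of grid faces perpendicular to $y$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:connected} we can list the $x$- and $z$-bands as $\beta_1,\dots,\beta_m$ so that each band after the first shares a cell with an earlier one. Let $c_{ij}$ be the number of grid faces common to $\beta_i$ and $\beta_j$.

Activate $\beta_1$ undivided. It carries one strand, and we set $w_1=1$. For $j=2,\dots,m$, the current strand crosses $\beta_j$ exactly
\[
w_j=\sum_{i<j}c_{ij}w_i\ \ge 1
\]
times. Divide $\beta_j$ into $w_j$ bands and apply Lemma~\ref{lem:twist}. At the end all bands are active and there is one strand, so Lemmas~\ref{lem:quarter} and~\ref{lem:stair} give the net.

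To bound the refinement, put $d_j=\sum_{i<j}c_{ij}$ and $s_j=w_1+\dots+w_j$. Then $s_j\le(1+d_j)s_{j-1}\le2^{d_j}s_{j-1}$. Since $\sum_j d_j=N$, every $w_j$ is at most $2^N$. The new bands need not have equal widths, so we can divide each band at multiples of $2^{-N}$ of its width. Lemma~\ref{lem:quarter} costs one more factor of $2$.
\end{proof}

\section{Complete Unfolding Example}
Take a box $A$ with a right neighbor $E$, a left neighbor $W$ and a front neighbor $I$, and attach a fifth box $C$ below $I$. This tree is not loosely separated, because the only lateral neighbor of $A$ is the junction $I$. Starting from the strand on $A$, the substitutions of Section~\ref{sec:alg} give
\begin{gather*}
T_A\,K_A\,B_A\quad B_E\,F_E\,T_E\,R_E\,B_E\,K_E\,T_E\quad T_A\\
T_I\,L_I\,L_C\,B_C\,F_C\,F_I\,T_I\,R_I\,R_C\,B_C\,K_C\quad B_A\\
B_W\,K_W\,T_W\,L_W\,B_W\,F_W\,T_W .
\end{gather*}
These $30$ passages cover the $22$ faces, visiting the eight $y$-cells twice.

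Root the forest of Lemma~\ref{lem:half} at $T_A$, $B_A$ and $B_C$. Then $T_E$, $T_W$, $B_E$ and $B_W$ are halved parallel to $z$, the face $T_I$ is halved parallel to $x$, and the three roots are halved either way. Writing $\mathsf n$ and $\mathsf e$ for steps north and east, the net follows the staircase
\[
\mathsf n^2\,\mathsf e\,\mathsf n^2\,\mathsf e^2\,\mathsf n^2\,\mathsf e\,\mathsf n\,\mathsf e^3\,\mathsf n^3\,\mathsf e^3\,\mathsf n^2\,\mathsf e\,\mathsf n^2\,\mathsf e^2\,\mathsf n^2 .
\]

\section{Conclusion}
One turning rule unfolds every polycube tree with at most one cut per face, and it unfolds every orthogonal polyhedron once the bands are suitably divided. The edge unfolding question of~\cite{DF} remains open. By Theorem~\ref{thm:edge}, a counterexample must contain a box of degree $3$ or $4$ adjacent to a junction. It also remains open whether the refinement in Theorem~\ref{thm:genus} can be made polynomial, or constant.

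\begin{thebibliography}{99}
\bibitem{Biedl} T.~Biedl, E.~Demaine, M.~Demaine, A.~Lubiw, J.~O'Rourke, M.~Overmars, S.~Robbins, S.~Whitesides. Unfolding some classes of orthogonal polyhedra. \emph{Proc.\ 10th CCCG}, 70--71, 1998.
\bibitem{CY} Y.-J.~Chang, H.-C.~Yen. Unfolding orthogonal polyhedra with linear refinement. \emph{Proc.\ ISAAC}, 2015.
\bibitem{delta} M.~Damian, E.~Demaine, R.~Flatland. Unfolding orthogonal polyhedra with quadratic refinement: the delta-unfolding algorithm. \emph{Graphs Combin.} 30:125--140, 2014.
\bibitem{genus2} M.~Damian, E.~Demaine, R.~Flatland, J.~O'Rourke. Unfolding genus-2 orthogonal polyhedra with linear refinement. \emph{Graphs Combin.} 33:1357--1379, 2017.
\bibitem{DF} M.~Damian, R.~Flatland. Unfolding polycube trees with constant refinement. \emph{Comput.\ Geom.} 98, 2021. arXiv:1811.01842.
\bibitem{wellsep} M.~Damian, R.~Flatland, H.~Meijer, J.~O'Rourke. Unfolding well-separated orthotrees. \emph{15th Fall Workshop on Computational Geometry}, 2005.
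\bibitem{eps} M.~Damian, R.~Flatland, J.~O'Rourke. Epsilon-unfolding orthogonal polyhedra. \emph{Graphs Combin.} 23:179--194, 2007.
\bibitem{DM} M.~Damian, H.~Meijer. Unfolding polycubes with orthogonally convex layers. arXiv:2407.01326.
\bibitem{DK} E.~Demaine, K.~Karntikoon. Unfolding orthotubes with a dual Hamiltonian path. arXiv:2201.12452.
\bibitem{Gerdes} P.~Gerdes. On mirror curves and Lunda-designs. \emph{Computers \& Graphics} 21:371--378, 1997.
\bibitem{HCY} K.-Y.~Ho, Y.-J.~Chang, H.-C.~Yen. Unfolding some classes of orthogonal polyhedra of arbitrary genus. \emph{J.\ Comb.\ Optim.} 37, 2019.
\bibitem{Penner} R.~C.~Penner. A construction of pseudo-Anosov homeomorphisms. \emph{Trans.\ Amer.\ Math.\ Soc.} 310:179--197, 1988.
\end{thebibliography}

\end{document}
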